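\documentclass[leqno]{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{example}[subsubsection]{Example}
\theoremstyle{remark}
\newtheorem{remark}[subsubsection]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\CH}{{\rm CH}}
\newcommand{\Griff}{{\rm Griff}}
\newcommand{\AJ}{{\rm AJ}}
\newcommand{\Fr}{{\rm Fr}}
\newcommand{\ord}{{\rm ord}}
\newcommand{\sgn}{{\rm sgn}}
\newcommand{\Spec}{{\rm Spec}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\X}{\mathcal{X}}

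\begin{document}

\title[Cycles on the Dwork family]{The Beilinson-Bloch conjecture for the Dwork family over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y$ be the Calabi-Yau hypersurface $x_1^N+\dots+x_N^N=t^dx_1\cdots x_N$ over $\F_q(t)$, where $N\geq 3$ is prime to $q$. We prove the Beilinson-Bloch conjecture for $Y$, for all $N$ and $d$ and in every codimension. For odd $N\geq 5$ we show that the rank of the Griffiths group is unbounded as $d$ varies. The conjecture is also proved for most other monomial deformations of Fermat hypersurfaces, and for hypersurfaces with separated variables. The proofs use the recently announced Tate conjecture for abelian varieties over finite fields.
\end{abstract}

\maketitle

\section*{Introduction}

Let $k=\F_q$ be a finite field of characteristic $p$, let $K=k(t)$, and fix a prime $\ell\neq p$. For a smooth projective variety $Y$ over $K$ we set $V^a=H^a(Y_{\bar K},\Q_\ell)$, and we denote the inclusion of the generic point by $\jmath:\Spec(K)\to\P^1_k$. All Chow groups have rational coefficients. The conjectures of Tate, Beilinson \cite{Beilinson} and Bloch \cite{Bloch} predict the following, for every $i$ (see \cite[\textsection12]{Jannsen}).
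\begin{itemize}
\item[(B1)] The space $\CH^i(Y)$ is finite dimensional, and the classes of its elements span the Galois invariants of $V^{2i}(i)$.
\item[(B2)] The Abel-Jacobi map on homologically trivial cycles is an isomorphism
$$
\CH^i(Y)_{\rm hom}\otimes\Q_\ell\xrightarrow{\cong}H^1(\P^1_{\bar k},\jmath_*V^{2i-1}(i))^{\Fr=1}.
$$
\item[(B3)] $\dim\CH^i(Y)_{\rm hom}=\ord_{s=i}L(V^{2i-1},s)$.
\end{itemize}
We will say that $Y$ \emph{satisfies the Beilinson-Bloch conjecture} if all three statements hold for all $i$. For a curve, (B3) is the conjecture of Birch and Swinnerton-Dyer on the rank of the Jacobian.

In codimension one there are many non-isotrivial examples. Building on Shioda's work on Delsarte surfaces \cite{Shioda}, Ulmer proved the conjecture for curves defined by four monomials, and showed that their ranks are unbounded in the tower $k(t^{1/d})$ \cite{U1,U2}. Further families were constructed by Berger \cite{Berger} and, in Artin-Schreier towers, by Pries and Ulmer \cite{PU}.

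Much less is known in higher codimension. Jannsen derived the predictions from conjectures on varieties over finite fields \cite[\textsection12]{Jannsen}. Broe extended this criterion and verified it for some non-isotrivial varieties, among them certain cubic threefolds and fivefolds \cite{B1,B2}. The Galois representation $V^{2i-1}(i)$ of these cubics comes from an abelian variety. We know of no earlier family for which the conjecture is proved and for which zeros of arbitrarily high order are contributed by a non-isotrivial representation that does not come from an abelian variety.

We will show that the Dwork family is such a family, in every odd dimension $\geq 3$. Let $n\geq 1$, let $w=(w_0,\dots,w_{n+1})$ be positive integers without a common factor, and set $N=\sum w_r$ and $x^w=\prod x_r^{w_r}$. We suppose that $p\nmid N\prod w_r$. For $c\in k^\times$ and $d\geq 1$, the equation
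$$
Y_d:\quad \sum_{r=0}^{n+1}w_rx_r^N=Nc\,t^dx^w
$$
defines a smooth hypersurface in $\P^{n+1}_K$. The Dwork family is the case $w=(1,\dots,1)$.

\begin{introthm}[cf.~Theorem~\ref{thm-main}]\label{introthm-1}
Suppose that $w=(1,\dots,1)$, or that some $w_r$ does not divide $N$, or that $n$ is even. Then $Y_d$ satisfies the Beilinson-Bloch conjecture for all $c$ and $d$.
\end{introthm}

Let $\Griff^i(Y)$ be the quotient of $\CH^i(Y)_{\rm hom}$ by the cycles that become algebraically equivalent to zero over $\bar K$, and let $\varphi$ be Euler's function.

\begin{introthm}[cf.~Theorem~\ref{thm-rank}]\label{introthm-2}
In the situation of Theorem~\ref{introthm-1}, let $n=2i-1\geq 3$ and $d=q^f+1>N$. Then
$$
\dim\Griff^i(Y_d)\geq\frac{\varphi(d)}{2f}.
$$
\end{introthm}

In particular, for every $p\neq 5$ there are quintic threefolds over the fixed field $\F_p(t)$ whose Griffiths groups have finite but arbitrarily large rank. A second class of examples exists in all degrees and depends on many parameters.

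\begin{introthm}[cf.~Theorem~\ref{thm-separated}]\label{introthm-3}
Let $f_1,\dots,f_{n+1}\in k[x]$ have degree $N\geq 3$, where $p\nmid 2N$. Suppose that the critical points of $\sum f_r(x_r)$ are non-degenerate and have distinct critical values. Then, for every power $Q>1$ of $p$, the projective closure of
$$
f_1(x_1)+\dots+f_{n+1}(x_{n+1})=t^Q-t
$$
satisfies the Beilinson-Bloch conjecture.
\end{introthm}

For the proofs we spread $Y$ out to a family $\X$ over $\G_m$ or $\A^1$, keeping the singular fibres. As in the work on curves quoted above, $\X$ is a union of quotients of open Fermat varieties, or of products of curves. Two results then describe all of its Chow groups: the Tate conjecture for abelian varieties over finite fields, and a theorem of Kahn \cite{Kahn}. No smooth compactification of $\X$ is needed.

The difficulty in passing from $\X$ to $Y$ is that the closed fibres are not known to satisfy the Tate conjecture. A cycle on $\X$ whose cohomology class is supported on a fibre might therefore survive on $Y$. We show that the smooth fibres cause no trouble, and that for the nodal fibres only the homology in degree $n+1$ matters. Katz's description of the monodromy \cite{Katz} gives an upper bound for this group, and we fill it with explicit cycles.

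The Beilinson-Bloch conjecture for general $Y$ remains open. So does the case excluded in Theorem~\ref{introthm-1} (see Remark~\ref{remark-excluded}). The Tate conjecture for abelian varieties is taken from the preprint \cite{OpenAI}. Theorem~\ref{introthm-1} is independent of that preprint when some power of $p$ is congruent to $-1$ modulo $dN$ (Remark~\ref{remark-supersingular}).

\tableofcontents

\section{Cycles over a finite field}

\subsection{The cycle map}

\subsubsection{}\label{section-notation}
All schemes over $k$ are quasi-projective. We write $\bar X=X\otimes_k\bar k$, and $\Fr$ denotes the geometric Frobenius. If $\Fr$ acts on a finite dimensional $\Q_\ell$-vector space $M$, then $M^{(1)}$ denotes the largest subspace on which $\Fr-1$ is nilpotent. The functor $M\mapsto M^{(1)}$ is exact.

The Borel-Moore homology of $X$ is
$$
H_a(X,j)=H^a_c(\bar X,\Q_\ell(j))^\vee.
$$
Its weights are at least $2j-a$ \cite[3.3.4]{Deligne}. For $X$ smooth of pure dimension $e$ it equals $H^{2e-a}(\bar X,\Q_\ell(e-j))$.

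Let $U\subset X$ be open with complement $Z$. The weights of $H_{2j-1}(Z,j)$ are positive, so the localization sequence gives a surjection
\begin{equation}\label{equation-surjective}
H_{2j}(X,j)^{(1)}\twoheadrightarrow H_{2j}(U,j)^{(1)}.
\end{equation}

Bloch's higher Chow groups have cycle maps
\begin{equation}\label{equation-cycle-map}
\CH_j(X,a)\otimes\Q_\ell\to H_{2j+a}(X,j)^{(1)},
\end{equation}
whose images are fixed by $\Fr$. They commute with proper push-forward, \'etale pull-back and localization sequences.

\begin{definition}
We call $X$ \emph{cycle-complete} if \eqref{equation-cycle-map} is bijective for all integers $j$ and $a$.
\end{definition}

\begin{lemma}\label{lemma-permanence}
Let $X$ be a scheme over $k$.
\begin{itemize}
\item[(i)] Let $Z\subset X$ be closed. If two of the schemes $X$, $Z$ and $X\setminus Z$ are cycle-complete, then so is the third.
\item[(ii)] If $X'\to X$ is finite, \'etale and surjective, and $X'$ is cycle-complete, then so is $X$.
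\item[(iii)] If $X\otimes_kk'$ is cycle-complete over a finite extension $k'$, then $X$ is cycle-complete over $k$.
\end{itemize}
\begin{proof}
For (i). Apply the five lemma to the localization sequences.

For (ii). Pull-back and push-forward exhibit the map \eqref{equation-cycle-map} for $X$ as a direct summand of the map for $X'$.

For (iii). Let $e=[k':k]$. By assumption, $\Fr^e$ is the identity on its generalized eigenspace for the eigenvalue $1$. The claim follows by taking invariants under ${\rm Gal}(k'/k)$.
\end{proof}
\end{lemma}

\subsection{Varieties of abelian type}

\subsubsection{}
A smooth projective variety over $k$ is \emph{of abelian type} if, after a finite extension of $k$, its Chow motive is a direct summand of a sum of Tate twists of motives of abelian varieties. Curves are of abelian type, and the class is closed under products. Smooth diagonal hypersurfaces of degree prime to $p$ belong to it, by the inductive structure of Fermat varieties \cite{SK}.

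We will use the following two theorems.

\begin{thm}[\cite{OpenAI}]\label{thm-Tate}
Let $A$ be an abelian variety over a finite field. For all $i$, the Frobenius invariants of $H^{2i}(\bar A,\Q_\ell(i))$ are spanned by classes of algebraic cycles.
\end{thm}

This is a consequence of the Hodge conjecture for abelian varieties with complex multiplication, which is the main result of \cite{OpenAI}. The implication is due to Milne \cite{Milne}; see also the account in \cite{Survey}.

\begin{thm}[Kahn, {\cite[Th\'eor\`eme~1.10 and \textsection2]{Kahn}}]\label{thm-Kahn}
Let $X$ be a smooth projective variety of abelian type over a finite field that satisfies the Tate conjecture. Then, with rational coefficients, rational and numerical equivalence agree on $X$, and $\CH_j(X,a)=0$ for $a>0$.
\end{thm}

\begin{proposition}\label{proposition-abelian-type}
Let $X$ be smooth and projective, and let $D$ be a simple normal crossing divisor on $X$, possibly empty. Suppose that $X$ and all intersections of components of $D$ are of abelian type. Then $X\setminus D$ is cycle-complete.
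\begin{proof}
By Lemma~\ref{lemma-permanence} and induction on the number of components of $D$, we may assume that $D$ is empty. We may also enlarge $k$. Theorem~\ref{thm-Tate} then gives the Tate conjecture for $X$. Moreover, $\Fr$ acts semisimply on the cohomology of $X$, because it does so for abelian varieties.

Hence \eqref{equation-cycle-map} is surjective for $a=0$. It is injective because the intersection pairing on $\CH^*(X)$ is non-degenerate by Theorem~\ref{thm-Kahn}. For $a\neq 0$ the source vanishes by the same theorem, and the target vanishes for reasons of weight.
\end{proof}
\end{proposition}

\begin{example}\label{example-complete}
The proposition applies to any product of smooth curves. It also applies to
$$
\Big\{\sum_{r=1}^eb_rv_r^m=b_0\Big\}\subset\G_m^e\qquad(b_r\in k^\times,\ p\nmid m),
$$
and to the product of this scheme with $\G_m$.
\end{example}

\section{Families of hypersurfaces}

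\subsection{The Abel-Jacobi map}

\subsubsection{}\label{section-AJ}
Let $Y$ be smooth and projective over $K$. Choose a non-empty affine open $S\subset\P^1_k$ and a smooth projective model $\X_S\to S$. We consider $V^a$ as a lisse sheaf on $S$. Since $\bar S$ has cohomological dimension one, the Leray spectral sequence reduces to exact sequences
\begin{equation}\label{equation-Leray}
0\to H^1(\bar S,V^{2i-1}(i))\to H^{2i}(\bar\X_S,\Q_\ell(i))\to H^0(\bar S,V^{2i}(i))\to 0.
\end{equation}
Restriction to a smaller open subset of $S$ is injective on the two outer terms, and therefore on the middle term.

A homologically trivial cycle on $Y$ extends to a cycle on $\X_S$, whose class lies in the left hand term. In the limit over $S$ this class does not depend on the extension. This defines the Abel-Jacobi map $\AJ$. It is compatible with correspondences and with finite extensions of $K$.

\begin{lemma}\label{lemma-L}
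For $V=V^{2i-1}$ we have
$$
H^1(\P^1_{\bar k},\jmath_*V(i))^{(1)}=H^1(\bar S,V(i))^{(1)},
$$
and the dimension of this space is $\ord_{s=i}L(V,s)$.
\begin{proof}
Let $I_v$ denote the inertia group at $v$. The sequence
$$
0\to H^1(\P^1_{\bar k},\jmath_*V(i))\to H^1(\bar S,V(i))\to\bigoplus_{v\notin\bar S}V_{I_v}(i-1)
$$
is exact. The coinvariants $V_{I_v}$ have weights $\geq 2i-1$, by \cite[1.8.1]{Deligne} applied to the dual of $V$. Thus the last term has positive weights, which proves the equality.

By the trace formula,
$$
L(V,s)=\prod_{a=0}^2\det\big(1-q^{-s}\Fr\mid H^a(\P^1_{\bar k},\jmath_*V)\big)^{(-1)^{a+1}}.
$$
The groups with $a=0$ and $a=2$ are pure of weight $2i-1$ and $2i+1$, so their factors do not vanish at $s=i$.
\end{proof}
\end{lemma}

\subsection{A criterion}

By a \emph{node} we mean a non-degenerate quadratic singularity.

\begin{proposition}\label{proposition-criterion}
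Let $C\subset\P^1_k$ be a non-empty affine open subset, and let $\pi:\X\to C$ be a family of hypersurfaces in $\P^{n+1}$, where $n\geq 1$. Suppose that the generic fibre $Y$ is smooth and that the geometric fibres have only nodes as singularities. Suppose furthermore that the following conditions hold.
\begin{enumerate}
\item The scheme $\X$ is smooth over $k$ and cycle-complete.
\item If $n$ is odd, then the homology in degree $n+1$ of every singular geometric fibre is spanned by classes of algebraic cycles.
\end{enumerate}
Then $Y$ satisfies the Beilinson-Bloch conjecture.
\begin{proof}
Let $S\subset C$ be the open set over which $\pi$ is smooth, and let $Z=\X\setminus\X_S$ be the union of the singular fibres. We denote by $E^i$ the kernel of
$$
H^{2i}(\bar\X,\Q_\ell(i))\to H^{2i}(\bar\X_S,\Q_\ell(i)).
$$

\emph{1.Step:} The space $(E^i)^{(1)}$ is spanned by classes of cycles on $Z$.

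Suppose that $2i\neq n+1$. A smooth hypersurface of dimension $n$ has no cohomology in degree $2i-1$, so $R^{2i-1}\pi_*\Q_\ell$ has finite support. Since $C$ is affine, we obtain
$$
H^{2i}(\bar\X,\Q_\ell)=H^0(\bar C,R^{2i}\pi_*\Q_\ell).
$$
The vanishing cycles at a node are concentrated in degree $n\neq 2i-1$ \cite[Exp.~XV]{SGA7}. Hence every stalk of $R^{2i}\pi_*\Q_\ell$ injects into the generic stalk, and $E^i=0$.

Suppose that $2i=n+1$. Then $E^i$ is the image of $H_{n+1}(Z,i)$. By (2), this group is spanned by classes of cycles on $\bar Z$. So $\Fr$ has finite order on it, and the claim follows by averaging.

\emph{2.Step:} The cycle map induces an isomorphism
\begin{equation}\label{equation-XS}
\CH^i(\X_S)\otimes\Q_\ell\xrightarrow{\cong}H^{2i}(\bar\X_S,\Q_\ell(i))^{(1)}.
\end{equation}
By (1), the corresponding map for $\X$ is an isomorphism. The source of \eqref{equation-XS} is the quotient of $\CH^i(\X)\otimes\Q_\ell$ by the cycles on $Z$. By \eqref{equation-surjective}, the target is the quotient of $H^{2i}(\bar\X,\Q_\ell(i))^{(1)}$ by $(E^i)^{(1)}$. The first step identifies the two subspaces.

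\emph{3.Step:} The restriction $\CH^i(\X_S)\to\CH^i(Y)$ is bijective.

It is clearly surjective. An element of the kernel vanishes over a non-empty open subset of $S$. By \ref{section-AJ} its cohomology class on $\bar\X_S$ is zero, and so the element is zero by \eqref{equation-XS}.

\emph{4.Step:} We apply the exact functor $M\mapsto M^{(1)}$ to \eqref{equation-Leray}. In view of Lemma~\ref{lemma-L} we get an exact sequence
$$
0\to H^1(\P^1_{\bar k},\jmath_*V^{2i-1}(i))^{(1)}\to\CH^i(Y)\otimes\Q_\ell\to H^0(\bar S,V^{2i}(i))^{(1)}\to 0,
$$
on all terms of which $\Fr$ is the identity. This proves (B1).

If $2i\neq n+1$, then the first term and $\CH^i(Y)_{\rm hom}$ are both zero. If $2i=n+1$, then the class of a cycle in $V^{2i}(i)$ is determined by its degree, which is a rational number. So in both cases the first term is $\CH^i(Y)_{\rm hom}\otimes\Q_\ell$. This is (B2), and (B3) follows from Lemma~\ref{lemma-L}.
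\end{proof}
\end{proposition}

\subsubsection{}\label{section-vanishing}
Condition (2) can be expressed by vanishing cycles. Let $n$ be odd, and let $X$ be a singular geometric fibre. Omitting Tate twists, we have the exact sequence
\begin{equation}\label{equation-vanishing}
0\to H_{n+1}(Y_{\bar K})\to H_{n+1}(X)\xrightarrow{\partial}\bigoplus_x\Q_\ell\,\delta_x\to H_n(Y_{\bar K}),
\end{equation}
where $x$ runs over the nodes of $X$ and $\delta_x$ is the vanishing cycle at $x$ \cite[Exp.~XV]{SGA7}. The first term is spanned by a linear section. Thus (2) says that every relation among the vanishing cycles comes from an algebraic cycle on $X$.

\subsection{Separated variables}

\begin{thm}\label{thm-separated}
Let $f_1,\dots,f_{n+1}\in k[x]$ have degree $N\geq 3$, where $n\geq 1$ and $p\nmid 2N$. Suppose that the critical points of $\sum f_r(x_r)$ on $\A^{n+1}_{\bar k}$ are non-degenerate and have distinct critical values. Let $Q>1$ be a power of $p$. Then the projective closure $Y$ of $\sum f_r(x_r)=t^Q-t$ is smooth over $K$ and satisfies the Beilinson-Bloch conjecture.
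\begin{proof}
The equation defines a family $\X\subset\P^{n+1}\times\A^1$. Its part at infinity is the product of $\A^1$ with a smooth diagonal hypersurface. This part is cycle-complete by Proposition~\ref{proposition-abelian-type}, and the fibres are smooth along it. The affine part $U$ is smooth, because the derivative of $t^Q-t$ is $-1$.

Let $C_r$ be the smooth curve $y_r^Q-y_r=f_r(x_r)$. Setting $t=\sum y_r$ defines a finite \'etale surjection $\prod C_r\to U$. Hence $\X$ is cycle-complete, by Example~\ref{example-complete} and Lemma~\ref{lemma-permanence}.

Only finitely many fibres are singular, and each of them has exactly one node. Let $n$ be odd. A hypersurface with a single node is a member of a Lefschetz pencil. The vanishing cycles of such a pencil are conjugate up to sign, and they span the middle cohomology \cite[Exp.~XVII, XVIII]{SGA7}, which is non-zero for $N\geq 3$. Thus the vanishing cycle of the node is non-zero, and $\partial=0$ in \eqref{equation-vanishing}. Now Proposition~\ref{proposition-criterion} applies.
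\end{proof}
\end{thm}

\section{The Dwork family}

\subsection{The total space}

\subsubsection{}\label{section-pencil}
We fix $n,w,N$ and $c$ as in the introduction, and consider the pencil
$$
X_\lambda:\quad\sum_{r=0}^{n+1}w_rx_r^N=N\lambda x^w\qquad(\lambda\in\A^1).
$$
The finite \'etale group scheme
$$
G=\{\zeta\in\mu_N^{n+2}\mid\zeta^w=1\}/\mu_N
$$
acts on every member.

At a singular point of $X_\lambda$ we have $x_r^N=\lambda x^w$ for all $r$. Hence $X_\lambda$ is singular if and only if $\lambda^N=1$. In that case the singular points are the points $x\in\mu_N^{n+2}/\mu_N$ with $x^w=\lambda^{-1}$. All singular members are isomorphic to $X_1$ over $\bar k$, and the singular locus of $X_1$ is $G$.

In logarithmic coordinates, the Hessian at $(1:\dots:1)$ is
$$
N^2\,{\rm diag}(w_0,\dots,w_{n+1})-N\,(w_rw_{r'})_{r,r'}.
$$
Its kernel is spanned by $(1,\dots,1)$, so the singular points are nodes.

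\subsubsection{}\label{section-total}
Suppose that $p\nmid d$. Let $\X\to\G_m$ be the pull-back of the pencil along $\lambda=ct^d$; its generic fibre is $Y_d$. The derivative of the equation with respect to $t$ does not vanish at the nodes. Therefore $\X$ is smooth over $k$.

Let $T\subset\P^{n+1}$ be the open torus, and set $U=\X\cap(T\times\G_m)$. The functions
$$
u_r=\frac{x_r^N}{t^dx^w}
$$
define a homomorphism $\psi:T\times\G_m\to\G_m^{n+2}$ between tori of the same dimension. Its kernel is killed by $dN$, so $\psi$ is an \'etale isogeny. The scheme $U$ is the preimage of the hyperplane $\sum w_ru_r=Nc$.

\begin{lemma}\label{lemma-total-complete}
The scheme $\X$ is cycle-complete.
\begin{proof}
Multiplication by $dN$ on $\G_m^{n+2}$ factors through $\psi$. This yields a finite \'etale surjection
$$
\Big\{\sum w_rv_r^{dN}=Nc\Big\}\to U,
$$
where the source is taken in $\G_m^{n+2}$. So $U$ is cycle-complete.

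On $\X\setminus U$ the monomial $x^w$ vanishes. Hence $\X\setminus U=B\times\G_m$, where $B$ is the part of the Fermat hypersurface $\sum w_rx_r^N=0$ lying outside $T$. Stratifying $B$ by the orbits of $T$, we decompose $B\times\G_m$ into schemes of the kind listed in Example~\ref{example-complete}. The claim follows from Lemma~\ref{lemma-permanence}.
\end{proof}
\end{lemma}

\subsection{Cycles on the nodal fibre}

\subsubsection{}
In this subsection we work over $\bar k$ and with coefficients in $\bar\Q_\ell$. A character $\chi$ of $G$ is given by a vector $a\in(\Z/N)^{n+2}$ with $\sum a_r=0$, which is unique up to multiples of $w$. Let $V_\chi$ be the $\chi$-part of the primitive cohomology of $X_\lambda$ in degree $n$. It is a lisse sheaf on $\A^1\setminus\mu_N$.

\begin{thm}[Katz, \cite{Katz}]\label{thm-Katz}
The following hold.
\begin{itemize}
\item[(i)] The rank of $V_\chi$ is the number of $j\in\Z/N$ such that $a_r+jw_r\neq 0$ for all $r$.
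\item[(ii)] If $V_\chi\neq 0$, then on $\G_m\setminus\mu_N$ it is the pull-back under $\lambda\mapsto\lambda^N$ of an irreducible hypergeometric sheaf $\mathcal{H}_\chi$ on $\P^1\setminus\{0,1,\infty\}$. The local monodromy of $\mathcal{H}_\chi$ at $1$ is a non-trivial pseudoreflection.
\item[(iii)] For the trivial character, the local monodromy of $\mathcal{H}_1$ at $\infty$ has a Jordan block of size $n+1$.
\end{itemize}
\end{thm}

The statements on local monodromy follow from the parameters of $\mathcal{H}_\chi$ given in \cite{Katz}, together with \cite[Theorem~8.4.2]{ESDE}.

\begin{proposition}\label{proposition-nodal}
Let $n$ be odd. Suppose that $w=(1,\dots,1)$, or that some $w_r$ does not divide $N$. Then $H_{n+1}(X_1)$ is spanned by classes of algebraic cycles.
\begin{proof}
\emph{1.Step:} We bound the relations among the vanishing cycles.

Let $\delta$ be the vanishing cycle at $(1:\dots:1)$. The third term of \eqref{equation-vanishing} is the regular representation $\bigoplus_{g\in G}\bar\Q_\ell\,g\delta$. Suppose that its $\chi$-part maps to zero in the homology of the generic fibre. By the Picard-Lefschetz formula, the local monodromy at $\lambda=1$ is then trivial on $V_\chi$. Theorem~\ref{thm-Katz}(ii) implies $V_\chi=0$. Thus the image of $\partial$ contains each character at most once, and it contains only characters with $V_\chi=0$.

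By Theorem~\ref{thm-Katz}(i), we have $V_\chi=0$ if and only if the sets $\{j\mid a_r+jw_r=0\}$ cover $\Z/N$. The $r$-th set has at most $\gcd(w_r,N)$ elements, and $\sum w_r=N$. So there is no such covering if some $w_r$ does not divide $N$. In that case $\partial=0$, and we are done.

From now on let $w=(1,\dots,1)$, so that $N=n+2$ is odd. We have $V_\chi=0$ if and only if $(a_0,\dots,a_{N-1})$ is a permutation of $\Z/N$. It suffices to find a cycle whose class has a non-zero $\chi$-component for each of these characters.

\emph{2.Step:} Construction of the cycle.

Write $N=2i+1$, and let $e_1,\dots,e_N$ be the elementary symmetric functions in $x_0,\dots,x_{N-1}$. We set
$$
W=\{e_1=\dots=e_i=0\}\subset\P^{N-1}.
$$
This is a complete intersection of dimension $i=(n+1)/2$ in every characteristic, so it is flat over $\Z$.

The power sum $\sum x_r^N$ is a weighted homogeneous polynomial of degree $N$ in the $e_j$, in which $e_N$ has the coefficient $N$. Every other monomial has at least two factors, and one of them has degree at most $i$. Therefore $\sum x_r^N=Ne_N$ on $W$, that is, $W\subset X_1$.

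\emph{3.Step:} Reduction to the complex numbers.

The hypersurface $X_1$, its nodes, the action of $G$ and the cycle $W$ all lift to the ring of Witt vectors of $\bar k$. Blowing up the nodes gives a smooth proper scheme with smooth exceptional divisors. By smooth and proper base change, specialization is a $G$-equivariant isomorphism on the homology of $X_1$, and it preserves the class of $W$. We may thus compute over $\C$.

\emph{4.Step:} Computation of $\partial[W]$.

Let $x\in\mu_N^N$ represent a node on $W$. The power sums of $x$ vanish in the degrees $1,\dots,i$. By complex conjugation they also vanish in the degrees $i+1,\dots,N-1$. Hence $x$ is a permutation of
$$
g_0=(1,\zeta,\dots,\zeta^{N-1}),
$$
where $\zeta$ is a primitive $N$-th root of unity. Conversely, these permutations are nodes on $W$. Their coordinates are distinct, so $W$ is smooth there.

The tangent space of $W$ at such a node is a linear subspace of maximal dimension in the tangent cone of $X_1$. The local class of such a subspace is a generator. Therefore, in
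$$
\partial[W]=\sum_{g\in G}\epsilon_g\,g\delta
$$
we have $\epsilon_g=\pm 1$ if $g$ is a permutation of $g_0$, and $\epsilon_g=0$ otherwise.

The symmetric group $\mathfrak{S}_N$ acts on the pencil and preserves $W$. It fixes the node $(1:\dots:1)$, and it acts on the tangent space of $\P^{N-1}$ at this point by the standard representation. An automorphism of a node acts on the vanishing sphere by its determinant. Thus $\sigma\delta=\sgn(\sigma)\delta$, and the invariance of $\partial[W]$ gives
$$
\epsilon_{\sigma(g)}=\sgn(\sigma)\,\epsilon_g.
$$
The stabilizer of $g_0\in G$ in $\mathfrak{S}_N$ is cyclic of order $N$. For the character $\chi$ given by $a$ we obtain
$$
\sum_{g\in G}\epsilon_g\,\chi(g)^{-1}=\pm\frac1N\det\big(\zeta^{-ja_r}\big)_{0\leq j,r\leq N-1}.
$$
This Vandermonde determinant is non-zero if the $a_r$ are distinct. So the $\chi$-component of $[W]$ is non-zero for all the characters singled out in the first step.
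\end{proof}
\end{proposition}

\begin{remark}
The identity used in the second step is the one behind Aoki's cycles on Fermat varieties \cite{Aoki}. For $N=5$, the cycle $W$ is a quadric surface on the nodal quintic studied by Schoen \cite{Schoen}.
\end{remark}

\begin{thm}\label{thm-main}
Suppose that $w=(1,\dots,1)$, or that some $w_r$ does not divide $N$, or that $n$ is even. Then $Y_d$ satisfies the Beilinson-Bloch conjecture for all $c\in k^\times$ and $d\geq 1$.
\begin{proof}
Chow groups with rational coefficients, \'etale cohomology and $L$-functions do not change under the purely inseparable extension $k(t)/k(t^p)$. So we may assume that $p\nmid d$. Then Proposition~\ref{proposition-criterion} applies to the family $\X\to\G_m$ of \ref{section-total}. Condition (1) is Lemma~\ref{lemma-total-complete}, and condition (2) is Proposition~\ref{proposition-nodal}.
\end{proof}
\end{thm}

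\begin{remark}\label{remark-supersingular}
The proof uses Theorem~\ref{thm-Tate} only through the Tate conjecture for Fermat hypersurfaces of degree $N$ and $dN$, over finite extensions of $k$. If a power of $p$ is congruent to $-1$ modulo $dN$, this is classical \cite{Tate,SK}.
\end{remark}

\begin{remark}\label{remark-excluded}
Suppose that $n$ is odd, that all $w_r$ divide $N$, and that $w\neq(1,\dots,1)$. In this case we have not proved condition (2). The map \eqref{equation-XS} is still surjective, since this uses only condition (1). Hence $\CH^i(Y_d)$ is finite dimensional, the map in (B2) is surjective, and the dimension in (B3) is at least the order of vanishing. What remains open is the injectivity of the Abel-Jacobi map.
\end{remark}

\subsection{Griffiths groups}

\subsubsection{}
Let $n=2i-1$, and let $w$ be as in Theorem~\ref{thm-main}. We write $V=V^n$. Averaging over $G$ is a projector defined over $k$, and we denote its image by a superscript $G$. Theorem~\ref{thm-main} and Lemma~\ref{lemma-L} give
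\begin{equation}\label{equation-invariant}
\CH^i(Y_d)^G_{\rm hom}\otimes\Q_\ell\xrightarrow{\cong}H^1(\bar S,V^G(i))^{(1)},
\end{equation}
where $S\subset\G_m$ is the locus of smooth fibres. Note that $V^G\neq 0$, by Theorem~\ref{thm-Katz}(i) with $j=1$.

\begin{lemma}\label{lemma-Griffiths}
If $n\geq 3$, then $\CH^i(Y_d)^G_{\rm hom}\to\Griff^i(Y_d)$ is injective.
\begin{proof}
Let $z$ be in the kernel. Over a finite extension $K'$ of $K$ we can write $z=\Gamma_*D$, where $D$ is a homologically trivial divisor on a smooth projective curve $B$, and $\Gamma\in\CH^i(B\times Y_d)$. We may suppose that $\Gamma$ is $G$-invariant. Let $M$ be the image of
$$
\Gamma_*:H^1(B_{\bar K},\Q_\ell(1))\to V^G(i).
$$
We claim that $M=0$.

At every place, the logarithm of the unipotent part of the local monodromy on $H^1(B_{\bar K},\Q_\ell)$ has square zero. So the same holds on $M$. We identify $V^G\otimes\bar\Q_\ell$ with the generic stalk of $\mathcal{H}_1$, and we let $\nu$ be the logarithm of the unipotent part of the local monodromy of $\mathcal{H}_1$ at $\infty$. Then $M$ is contained in
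$$
\bigcap_\gamma\ker(\gamma\nu^2\gamma^{-1}),
$$
where $\gamma$ runs over the monodromy group of $\mathcal{H}_1$. This intersection is a subrepresentation of $\mathcal{H}_1$. It is a proper one, because $\nu^2\neq 0$ by Theorem~\ref{thm-Katz}(iii). Since $\mathcal{H}_1$ is irreducible, the claim follows.

Consequently, $\AJ(z)$ restricts to $\Gamma_*\AJ(D)=0$ over $K'$. Taking the trace gives $\AJ(z)=0$, and \eqref{equation-invariant} implies $z=0$.
\end{proof}
\end{lemma}

\begin{thm}\label{thm-rank}
Let $n=2i-1\geq 3$, and suppose that $w=(1,\dots,1)$ or that some $w_r$ does not divide $N$. If $d=q^f+1>N$, then
$$
\dim\Griff^i(Y_d)\geq\frac{\varphi(d)}{2f}.
$$
\begin{proof}
By Lemma~\ref{lemma-Griffiths}, it suffices to bound the dimension of \eqref{equation-invariant} from below. For a smooth scheme $P$ of dimension $n+1$ we abbreviate
$$
H(P)=H^{n+1}(\bar P,\Q_\ell(i))^{(1)}.
$$

\emph{1.Step:} The dimension of \eqref{equation-invariant} is at least $\dim H(U)^G$.

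Since $V^G\neq 0$, the first step in the proof of Proposition~\ref{proposition-nodal} shows that the $G$-invariant homology of a singular fibre in degree $n+1$ is spanned by a linear section. The class of this section in $\bar\X$ is zero, because the fibre is a principal divisor. Together with \eqref{equation-surjective} and \eqref{equation-Leray}, this gives
$$
H(\X)^G=H(\X_S)^G=\Q_\ell\,h^i\oplus H^1(\bar S,V^G(i))^{(1)},
$$
where $h$ is the hyperplane class. By \eqref{equation-surjective} this space maps onto $H(U)^G$, and $h$ vanishes on $U$.

\emph{2.Step:} Reduction to a Fermat hypersurface.

The functions $u_r$ and $s=t^N$ are $G$-invariant and satisfy $s^du^w=1$. They define a finite \'etale surjection from $U/G$ to
$$
U'=\Big\{(u,s)\in\G_m^{n+2}\times\G_m\;\Big|\;\sum w_ru_r=Nc,\ s^du^w=1\Big\}.
$$
Thus $\dim H(U)^G\geq\dim H(U')$.

Let $\Phi\subset\P^{n+2}$ be the hypersurface $\sum w_rv_r^d=Nc\,v_{n+2}^d$. Let $\Phi^\circ$ be the open part where no coordinate vanishes; on it we set $v_{n+2}=1$. The formulas $u_r=v_r^d$ and $s=v^{-w}$ present $U'$ as the quotient of $\Phi^\circ$ by $\{\zeta\in\mu_d^{n+2}\mid\zeta^w=1\}$.

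Let $\rho$ be a faithful character of $\mu_d$. In homogeneous coordinates, the character $\zeta\mapsto\rho(\zeta^w)$ has the components
$$
(\rho^{w_0},\dots,\rho^{w_{n+1}},\rho^{-N}).
$$
None of them is trivial, because $d>N$. Hence this character has a one-dimensional eigenspace $L_\rho$ in the primitive part of $H^{n+1}(\bar\Phi,\bar\Q_\ell(i))$ \cite{SK}. Each coordinate hyperplane is fixed pointwise by a copy of $\mu_d$ that acts non-trivially on $L_\rho$. So $L_\rho$ restricts injectively to $\Phi^\circ$, and we obtain an injection
$$
\bigoplus_\rho L_\rho\hookrightarrow H^{n+1}(\bar U',\bar\Q_\ell(i)).
$$

\emph{3.Step:} We count Frobenius orbits, as Ulmer does for surfaces \cite{U1}.

Every element of $k^\times$ is a $d$-th power in $\F_{q^{2f}}$. Over this field $\Phi$ is therefore the Fermat hypersurface of degree $q^f+1$, and $\Fr^{2f}$ acts on its primitive cohomology by $(-q^f)^{n+1}=q^{2fi}$ \cite{Tate}. Taking the Tate twist into account, $\Fr^{2f}$ is the identity on every $L_\rho$.

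The order of $q$ modulo $d$ is $2f$. Hence $\Fr$ permutes the $\varphi(d)$ lines $L_\rho$ in orbits of length $2f$, and each orbit contributes a fixed vector. It follows that $\dim H(U')\geq\varphi(d)/2f$.
\end{proof}
\end{thm}

\begin{example}
For $f\geq 3$, the quintic threefold
$$
x_0^5+x_1^5+x_2^5+x_3^5+x_4^5=t^{2^f+1}x_0x_1x_2x_3x_4
$$
over $\F_2(t)$ satisfies the Beilinson-Bloch conjecture. Its Griffiths group has finite rank at least $\varphi(2^f+1)/2f$, and this bound tends to infinity with $f$.
\end{example}

\begin{thebibliography}{SGA7}

\bibitem[Aok87]{Aoki} N.~Aoki, \emph{Some new algebraic cycles on Fermat varieties}, J. Math. Soc. Japan \textbf{39} (1987), 385--396.

\bibitem[Bei87]{Beilinson} A.~Beilinson, \emph{Height pairing between algebraic cycles}, in: $K$-theory, arithmetic and geometry, Lecture Notes in Math. \textbf{1289}, Springer, 1987, 1--25.

\bibitem[Ber08]{Berger} L.~Berger, \emph{Towers of surfaces dominated by products of curves and elliptic curves of large rank over function fields}, J. Number Theory \textbf{128} (2008), 3013--3030.

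\bibitem[Blo84]{Bloch} S.~Bloch, \emph{Algebraic cycles and values of $L$-functions}, J. Reine Angew. Math. \textbf{350} (1984), 94--108.

\bibitem[Bro25a]{B1} M.~Broe, \emph{On the Beilinson-Bloch conjecture over function fields}, preprint, 2025.

\bibitem[Bro25b]{B2} M.~Broe, \emph{The Beilinson-Bloch conjecture for some non-isotrivial varieties over global function fields}, preprint, 2025.

\bibitem[Del80]{Deligne} P.~Deligne, \emph{La conjecture de Weil. II}, Publ. Math. IH\'ES \textbf{52} (1980), 137--252.

\bibitem[HTS26]{Survey} \emph{On the Hodge, Tate, and standard conjectures for abelian varieties}, arXiv:2612.32557, 2026.

\bibitem[Jan90]{Jannsen} U.~Jannsen, \emph{Mixed motives and algebraic $K$-theory}, Lecture Notes in Math. \textbf{1400}, Springer, 1990.

\bibitem[Kah03]{Kahn} B.~Kahn, \emph{\'Equivalences rationnelle et num\'erique sur certaines vari\'et\'es de type ab\'elien sur un corps fini}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{36} (2003), 977--1002.

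\bibitem[Kat90]{ESDE} N.~Katz, \emph{Exponential sums and differential equations}, Ann. of Math. Stud. \textbf{124}, Princeton University Press, 1990.

\bibitem[Kat09]{Katz} N.~Katz, \emph{Another look at the Dwork family}, in: Algebra, arithmetic, and geometry, Vol.~II, Progr. Math. \textbf{270}, Birkh\"auser, 2009, 89--126.

\bibitem[Mil99]{Milne} J.~S.~Milne, \emph{Lefschetz motives and the Tate conjecture}, Compositio Math. \textbf{117} (1999).

\bibitem[Ope26]{OpenAI} OpenAI, \emph{The rational Hodge conjecture for CM abelian varieties}, preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem[PU16]{PU} R.~Pries and D.~Ulmer, \emph{Arithmetic of abelian varieties in Artin-Schreier extensions}, Trans. Amer. Math. Soc. \textbf{368} (2016), 8553--8595.

\bibitem[Sch86]{Schoen} C.~Schoen, \emph{On the geometry of a special determinantal hypersurface associated to the Mumford-Horrocks vector bundle}, J. Reine Angew. Math. \textbf{364} (1986), 85--111.

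\bibitem[SGA7]{SGA7} P.~Deligne and N.~Katz, \emph{Groupes de monodromie en g\'eom\'etrie alg\'ebrique (SGA 7 II)}, Lecture Notes in Math. \textbf{340}, Springer, 1973.

\bibitem[Shi86]{Shioda} T.~Shioda, \emph{An explicit algorithm for computing the Picard number of certain algebraic surfaces}, Amer. J. Math. \textbf{108} (1986), 415--432.

\bibitem[SK79]{SK} T.~Shioda and T.~Katsura, \emph{On Fermat varieties}, T\^ohoku Math. J. \textbf{31} (1979), 97--115.

\bibitem[Tat65]{Tate} J.~Tate, \emph{Algebraic cycles and poles of zeta functions}, in: Arithmetical algebraic geometry, Harper \& Row, 1965, 93--110.

\bibitem[Ulm02]{U1} D.~Ulmer, \emph{Elliptic curves with large rank over function fields}, Ann. of Math. (2) \textbf{155} (2002), 295--315.

\bibitem[Ulm07]{U2} D.~Ulmer, \emph{$L$-functions with large analytic rank and abelian varieties with large algebraic rank over function fields}, Invent. Math. \textbf{167} (2007), 379--408.

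\end{thebibliography}

\end{document}
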